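\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\del}{\partial}
\newcommand{\tdel}{\widetilde{\partial}}
\newcommand{\dtot}{\partial^{\mathrm{tot}}}
\newcommand{\sm}{\setminus}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\oCF}{\overline{\mathit{CF}}}

\begin{document}

\title[The basepoint moving formula by divisibility]{The basepoint moving formula in link Floer homology by a divisibility argument}
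\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K18, 57R58}
\keywords{Link Floer homology; basepoint; Dehn twist; mapping class group action}

\begin{abstract}
Sarkar proved that dragging a basepoint once around a component of a link in $S^3$ acts on the link Floer complex by $\Id+\Psi\Phi$. We give a short proof that computes no diffeomorphism map. Putting $k$ pairs of markings on the component and rotating them by one step shows that the ratio of the two automorphisms is a $k$-th power, for every $k$. The automorphism group of the complex is finite, so the ratio is trivial.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology \cite{OSknots,Ras,OSlinks} assigns a chain complex $\CFL(S^3,L,p)$ to an oriented link $L=L_1\cup\dots\cup L_l$ with a basepoint $p_i$ on each component. The construction is natural \cite{JTZ}, so the mapping class group of the pointed link acts on this complex. In particular, the Dehn twist $\si_i$, which drags $p_i$ once around $L_i$, induces an automorphism $\rho(\si_i)$.

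We use the same version of the theory as Sarkar \cite{Sar}: the minus version over $R=\F_2[U_1,\dots,U_l]$, in which disks may not cross the $z$-markings. A Heegaard diagram $\HH$ gives a complex $\CF_\HH$, with two chain maps $\Phi_i$ and $\Psi_i$ that count disks through $p_i$ and through the $z$-markings on $L_i$. Our purpose is to give a short proof of the following result, which is \cite[Theorem 1.1]{Sar}.

\begin{thm}\label{thm:main}
Let $\HH$ be a Heegaard diagram, with any number of markings, for a pointed link $(L,p)$ in $S^3$, and let $1\le i\le l$. Then
\[
\rho(\si_i)=\Id+\Psi_i\Phi_i
\]
as automorphisms of $\CF_\HH$ in the homotopy category of complexes of Alexander graded $R$-modules, and hence as automorphisms of $\CFL(S^3,L,p)$.
\end{thm}

The earlier proofs compute the effect of moving a basepoint along a short arc, and then compose. Sarkar does the computation by a case analysis of stabilization and commutation maps on grid diagrams. Zemke \cite{Zquasi} does it by developing a calculus for the quasi-stabilizations of Manolescu and Ozsv\'ath \cite{MO}. His theorem is more general than the one above, since it covers all three-manifolds and the fully filtered complex. He later gave a quick derivation from the bypass relation \cite{Zsum}, which rests on that calculus and on the link cobordism maps of \cite{Zcob}.

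We skip the computation. If $L_i$ carries $k$ pairs of markings, then the Dehn twist has a $k$-th root, namely the rotation by one step. All we need to know about the induced map is that it permutes the basepoint operators cyclically. A few lines of algebra then give
\[
\rho(\si_i)\,\ep^k=\Id+\Psi_i\Phi_i
\]
for some unknown automorphism $\ep$ of a fixed complex. That complex has only finitely many graded automorphisms, and we take $k$ to be a multiple of their number. Grid diagrams, quasi-stabilizations and cobordism maps do not appear. The results we quote are those that go into the definition of $\CFL(S^3,L,p)$ and of $\rho$: the formula for the square of the differential, naturality for a fixed set of markings, and the mapping cone description of a special stabilization.

The divisibility argument seems to be new, but its ingredients are not. The operators $f_j$ in Subsection~\ref{subsec:rotate} and their telescoping product are adapted from \cite[Section 5]{Sar}. Differentiating the differential and identifying variables are techniques of \cite{Zquasi}. The one-step rotation also appears there, in Theorem D, where its action is computed from the basepoint moving calculus. For Clifford relations among basepoint operators, and their interaction with stabilization, see also \cite{BL,BVV,LC}.

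Section~\ref{sec:basics} fixes the definitions, Section~\ref{sec:twist} constructs roots of the Dehn twist, and Section~\ref{sec:operators} derives the relations among the basepoint operators. In Section~\ref{sec:markings} we add markings, rotate them, and prove Theorem~\ref{thm:main}.

\section{Link Floer preliminaries}\label{sec:basics}

A \emph{diagram} $\HH$ for $(L,p)$ is an admissible Heegaard diagram $(\Si,\al,\be)$ embedded in $S^3$, together with a generic choice of almost complex structure. The points of $\Si\cap L$ are the \emph{markings}. They alternate along $L$ between $w$-markings and $z$-markings, and each $p_i$ is a $w$-marking. The diagram is \emph{minimal} if $p_1,\dots,p_l$ are its only $w$-markings. For a $z$-marking $z$, let $a(z)$ and $b(z)$ be the $w$-markings in the same component of $\Si\sm\al$ and of $\Si\sm\be$, respectively. These are the two neighbors of $z$ on $L$.

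Let $\PP$ be the polynomial ring over $\F_2$ with a variable $U_w$ for each $w$-marking. It contains $R$, with $U_i=U_{p_i}$. Adjoin a variable $V_z$ for each $z$-marking, and for $x\in\T_\al\cap\T_\be$ put
\[
\tdel x=\sum_{y\in\T_\al\cap\T_\be}\ \sum_{\substack{\varphi\in\pi_2(x,y)\\ \mu(\varphi)=1}}
|\widehat{\mathcal M}(\varphi)|\prod_w U_w^{n_w(\varphi)}\prod_z V_z^{n_z(\varphi)}\;y.
\]
The count of boundary degenerations in \cite[Theorem 5.5]{OSlinks} gives
\begin{equation}\label{eq:square}
\tdel^2=\sum_z V_z\,(U_{a(z)}+U_{b(z)})\Id;
\end{equation}
see \cite[Section 2]{Zquasi}. The complex $\CF_\HH$ is the free $\PP$-module on $\T_\al\cap\T_\be$, with differential $\del=\tdel|_{V=0}$. It has a Maslov grading $M$ and Alexander gradings $A_1,\dots,A_l$. For $w\in L_i$, the variable $U_w$ lowers $M$ by two and $A_i$ by one. All our maps are homogeneous, so all homotopies may be taken to be homogeneous. We suppress grading shifts, and write $f\simeq g$ if $f+g=\del H+H\del$ for a $\PP$-linear map $H$.

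Naturality is the following statement; see \cite{JTZ}, and \cite[Section 3]{Zcob} for this form. Two diagrams with the same markings are connected by a sequence of \emph{moves}: changes of almost complex structure, isotopies and handleslides of the curves, ordinary (index one/two) stabilizations and destabilizations, and ambient isotopies that preserve $L$ and fix the markings. Each move induces a grading-preserving map that is linear in all the variables $U_w,V_z$ and commutes with $\tdel$. The composite, with $V=0$, is a homotopy equivalence
\[
F_{\HH,\HH'}\colon\CF_\HH\to\CF_{\HH'},
\]
which up to $\simeq$ does not depend on the sequence of moves. The invariant $\CFL(S^3,L,p)$ is the system of all the complexes $\CF_\HH$, identified by these maps and, when the number of markings changes, by the special stabilization maps of Subsection~\ref{subsec:stab}.

We will also use the \emph{collapsed complex} $\oCF_\HH$, obtained by setting $U_w=U_i$ for every $i$ and every $w\in L_i$. Maps and homotopies that are $\PP$-linear descend to $R$-linear ones on collapsed complexes. If $\HH$ is minimal, then $\oCF_\HH=\CF_\HH$.

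\section{The Dehn twist and its roots}\label{sec:twist}

Let $h$ be an orientation preserving diffeomorphism of $S^3$ that preserves each oriented component of $L$. It induces a tautological isomorphism $h_\#\colon\CF_\HH\to\CF_{h(\HH)}$, with $x\mapsto h(x)$ and $U_w\mapsto U_{h(w)}$. If $h$ permutes the $w$-markings and permutes the $z$-markings, set
\[
h_*=F_{h(\HH),\HH}\,h_\#.
\]
This is a grading-preserving homotopy equivalence. It is $\PP$-linear if $h$ fixes the markings, and in every case it induces an $R$-linear map of $\oCF_\HH$. Since $h_\#$ carries the maps $F$ to the maps $F$, naturality shows that $h_*$ commutes with the maps $F$ and that $(hh')_*=h_*h'_*$, both up to homotopy.

Fix $i$ for the rest of the paper. Let $(\R/\Z)\times D^2$ be a tubular neighborhood of $L_i$ that misses the other components. Choose a smooth function $\chi$ on $[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes near $1$. The formula
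\[
r_\theta(u,v)=(u+\theta\chi(|v|),v),
\]
extended by the identity, defines a flow on $S^3$ that carries $p_i$ once around $L_i$ in unit time. So $\si=r_1$ represents the Dehn twist $\si_i$, and by definition $\rho(\si_i)$ acts on each $\CF_\HH$ as $\si_*$. Note that $\si$ is the identity on a neighborhood of $L$.

\begin{lem}\label{lem:root}
Let $w_1,z_1,\dots,w_k,z_k$ be points of $L_i$, listed in order and indexed modulo $k$. There is a diffeomorphism $\tau$ of $(S^3,L)$, equal to the identity near the other components, with $\tau(w_j)=w_{j+1}$, $\tau(z_j)=z_{j+1}$ and $\tau^k=\si$.
\end{lem}

\begin{proof}
Choose a diffeomorphism $h$, supported in $\{|v|<\frac12\}$ and preserving the oriented knot $L_i$, that makes the $2k$ points equally spaced. It commutes with $\si$, because $\si$ is the identity on its support. Take $\tau=h^{-1}r_{1/k}h$.
\end{proof}

\section{The basepoint operators}\label{sec:operators}

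View $\tdel$ as a matrix of polynomials in the basis $\T_\al\cap\T_\be$, and define $\PP$-linear endomorphisms of $\CF_\HH$ by
\[
\Phi_w=\frac{d\tdel}{dU_w}\bigg|_{V=0},\qquad
\Psi_z=\frac{d\tdel}{dV_z}\bigg|_{V=0}.
\]
The maps in Theorem~\ref{thm:main} are $\Phi_i=\Phi_{p_i}$ and $\Psi_i=\sum_{z\in L_i}\Psi_z$. For $w,z\in L_i$, the map $\Phi_w$ raises $M$ and $A_i$ by one and $\Psi_z$ lowers them by one, so $\Psi_z\Phi_w$ preserves all the gradings. We write $[f,g]=fg+gf$.

\begin{lem}\label{lem:relations}
For all markings $w$ and $z$:
\begin{enumerate}
\item $[\del,\Phi_w]=0$ and $[\del,\Psi_z]=U_{a(z)}+U_{b(z)}$;
\item $[\Phi_w,\Psi_z]\simeq(\delta_{w,a(z)}+\delta_{w,b(z)})\Id$, where $\delta$ is the Kronecker symbol;
\item $\Phi_w^2\simeq0$;
\item $F_{\HH,\HH'}\Phi_w\simeq\Phi_wF_{\HH,\HH'}$ and $F_{\HH,\HH'}\Psi_z\simeq\Psi_zF_{\HH,\HH'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiate \eqref{eq:square} in $U_w$, or in $V_z$, and set $V=0$; this gives (1). Differentiating in both variables gives (2), the homotopy being the mixed derivative of $\tdel$. Replacing $U_w$ by $U_w+s$ turns $\del$ into a matrix $\del+s\Phi_w+s^2H+\cdots$ whose square is zero, and the coefficient of $s^2$ in that square gives (3). For (4), differentiate the relation $\widetilde F\tdel=\tdel\widetilde F$ satisfied by the map $\widetilde F$ of each move; the derivative of $\widetilde F$ is the homotopy.
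\end{proof}

By (1), $\Psi_i$ is a chain map on $\CF_\HH$, and each individual $\Psi_z$ is a chain map on $\oCF_\HH$.

\section{Extra markings}\label{sec:markings}

\subsection{Special stabilization}\label{subsec:stab}
Given $\HH$, choose a tubular neighborhood $N$ of $L$ so thin that $\si$ is the identity on it, it misses the compressing disks of the curves, and it meets $\Si$ in meridional disks around the markings. Let $\Delta$ be the disk around a $z$-marking $z$. Isotope the interior of $\Delta$ within $N$ so that it meets $L$ in three consecutive points $z',w,z''$. Then add circles $\al_0$ and $\be_0$, meeting in two points and bounding disks $D_\al,D_\be\subset\Delta$, with
\[
z'\in D_\al\sm D_\be,\qquad w\in D_\al\cap D_\be,\qquad z''\in D_\be\sm D_\al.
\]
The resulting diagram $\HH^+$ for $(L,p)$ is a \emph{special stabilization} of $\HH$. Name the two new intersection points $\varrho_\pm$, so that $D_\al\cap D_\be$ is a bigon from $\varrho_-$ to $\varrho_+$, and write $x^\pm=x\times\varrho_\pm$. The stabilization map is the grading-preserving $\PP$-linear map
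\[
S\colon\CF_\HH\to\CF_{\HH^+},\qquad S(x)=x^+,
\]
where $\PP$ still denotes the ring of $\HH$.

Let $\dtot=\tdel|_{V=1}$. Ozsv\'ath and Szab\'o show that, for a suitable almost complex structure on $\HH^+$,
\begin{equation}\label{eq:cone}
\dtot x^+=(\dtot x)^+,\qquad \dtot x^-=(\dtot x)^-+(U_w+U_{a(z)})\,x^+.
\end{equation}
See the proof of \cite[Proposition 6.5]{OSlinks}, or of \cite[Proposition 2.3]{MOS}. We use such a structure on $\HH^+$.

\begin{lem}\label{lem:stab}
The map $S$ is a homotopy equivalence over $\PP$. It commutes with $\Psi_i$, and with $\Phi_v$ for every $w$-marking $v$ of $\HH$. Moreover, $\oCF_{\HH^+}=\oCF_\HH\oplus\oCF_\HH$ as complexes, and in this splitting
\[
S=\begin{pmatrix}\Id\\0\end{pmatrix},\qquad \Phi_w=\begin{pmatrix}0&\Id\\0&0\end{pmatrix}.
\]
\end{lem}

\begin{proof}
The part of $\dtot$ that preserves the Alexander gradings is $\del$. The part that lowers $A_i$ by one and preserves the others is $\Psi_i$. Hence $S$ commutes with $\Psi_i$, and \eqref{eq:cone} holds with $\del$ in place of $\dtot$. So $\CF_{\HH^+}$ is the cone of multiplication by $U_w+U_{a(z)}$ on $\CF_\HH[U_w]$. This multiplication is injective and its image is complementary to $\CF_\HH$, so $S$ is a homotopy equivalence. The formulas involving $\Phi_v$ and $\Phi_w$ follow by differentiating \eqref{eq:cone}. Finally, $w$ and $a(z)$ lie on the same component, so $U_w+U_{a(z)}$ vanishes after collapsing.
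\end{proof}

The next lemma is implicit in the assertion that $\rho(\si_i)$ is an automorphism of $\CFL(S^3,L,p)$. Since we have quoted naturality only for a fixed set of markings, we prove it, by the usual small triangle argument.

\begin{lem}\label{lem:commute}
$S\si_*\simeq\si_*S$.
\end{lem}

\begin{proof}
As $\si$ is the identity on $N$, we have $\si(\HH^+)=\si(\HH)^+$ and $\si_\#S=S\si_\#$. The diagrams $\si(\HH)$ and $\HH$ agree in $N$, and outside $N$ they are diagrams of the same sutured manifold. They are therefore connected by moves performed outside $N$ \cite[Proposition 2.15]{Juh}, \cite[Section 2]{JTZ}, which as usual may be taken through admissible diagrams. The same moves connect $\si(\HH)^+$ to $\HH^+$, and it suffices to check that $S$ commutes with each of them. This is clear for ambient isotopies and ordinary (de)stabilizations, whose maps are identifications of generators.

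The remaining maps count disks or triangles. We count them in the cylindrical setting \cite{Lip}, using almost complex structures on the stabilized and unstabilized diagrams that agree outside $\Delta$. Consider an isotopy or handleslide of the $\be$ curves; the $\al$ case is symmetric. Break it into an even number of steps, in each of which every new curve meets the corresponding old curve twice and misses the other old curves. The map for a step counts triangles with a vertex at the top generator for the old and new curves. In $\Delta$ we alternate between $\be_0$ and a small translate $\be_0'=\del D'_\be$. By symmetry, consider a step from $\be_0$ to $\be_0'$. These two circles cobound two thin bigons. A proper part of one bigon is a small triangle $T$, whose vertices are $\varrho_+$, the top point of $\be_0\cap\be_0'$, and the point of $\al_0\cap\be_0'$ nearest to $\varrho_+$.

Let $\DD$ be a nonnegative triangular domain that starts at $x^+$ and misses the $z$-markings. Put $e=0$ if it ends at a generator $y^+$, and $e=1$ if it ends at a generator $y^-$. Comparing corners shows that
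\[
\DD|_\Delta=T+e\,(D_\al\sm D'_\be)+m\,\Delta+c_1D_\al+c_2D_\be+c_3D'_\be
\]
for some integers $m,c_1,c_2,c_3$, where $m\ge0$ is the multiplicity along $\del\Delta$. Therefore
\[
0=n_{z'}(\DD)+n_{z''}(\DD)=n_w(\DD)+m+e.
\]
It follows that $m=e=0$, and then that $c_1=0$ and $c_3=-c_2$. The chain $D_\be-D'_\be$ has opposite signs on the two thin bigons, and $T$ fills neither of them, so nonnegativity forces $c_2=0$. Thus $\DD|_\Delta=T$.

Consequently, the holomorphic triangles starting at $x^+$ are exactly the disjoint unions of the unique representative of $T$ with a triangle in the unstabilized diagram that starts at $x$ and misses the $z$-markings. The index and the powers of the variables are unchanged, so the triangle map commutes with $S$. For disks, the same calculation without $T$ and with $D'_\be=D_\be$ gives $\DD|_\Delta=0$. Hence $S$ is a chain map for all the almost complex structures in question, and it commutes with the maps that change them.
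\end{proof}

\subsection{Rotating the markings}\label{subsec:rotate}
Fix a minimal diagram $\HH$. Let $C=\CF_\HH$, and write $\Phi$ and $\Psi$ for the maps $\Phi_i$ and $\Psi_i$ on $C$. In this subsection, equalities of maps hold up to $R$-linear homotopy.

\begin{thm}\label{thm:power}
For every $k\ge2$, there is a grading-preserving $R$-linear chain map $\ep\colon C\to C$ with
\[
\si_*\,\ep^k=\Id+\Psi\Phi.
\]
\end{thm}

\begin{proof}
Perform $k-1$ special stabilizations on $L_i$. Let $C_k$ be the collapsed complex of the resulting diagram, and let $I\colon C\to C_k$ be the composite of the stabilization maps. List the markings on $L_i$ in order as $w_1=p_i,z_1,\dots,w_k,z_k$, with indices modulo $k$, and let $\phi_j=\Phi_{w_j}$ and $\psi_j=\Psi_{z_j}$, acting on $C_k$. By Lemmas \ref{lem:relations} and \ref{lem:stab},
\begin{gather}
\phi_j^2=0,\qquad [\phi_m,\psi_j]=(\delta_{m,j}+\delta_{m,j+1})\Id,\label{eq:clifford}\\
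\phi_1I=I\Phi,\qquad \phi_mI=0\ \ (m\ne1),\qquad (\psi_1+\dots+\psi_k)I=I\Psi.\label{eq:I}
\end{gather}

The matrices in Lemma~\ref{lem:stab} show that a stabilization map has a left inverse, and that a map killed by the new operator $\Phi_w$ factors through it. Since $S$ commutes with the older operators $\Phi_v$, we can undo the stabilizations one at a time, and obtain:
\begin{enumerate}
\item[$(*)$] $I$ has a left inverse, and every $g\colon C\to C_k$ with $\phi_mg=0$ for all $m\neq1$ factors through $I$.
\end{enumerate}

Let $t=\tau_*$ be the automorphism of $C_k$ induced by the root $\tau$ of Lemma~\ref{lem:root}. The map $\tau_\#$ shifts the labels of the markings by one, so Lemma~\ref{lem:relations}(4) and Lemma~\ref{lem:commute} give
\begin{equation}\label{eq:t}
t\phi_j=\phi_{j+1}t,\qquad t\psi_j=\psi_{j+1}t,\qquad t^kI=I\si_*.
\end{equation}

The rest is algebra. Put
\[
f_j=\Id+\psi_j\phi_j,\qquad I_j=I+(\psi_1+\dots+\psi_j)I\Phi.
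\]
Then $I_0=I$, and $I_k=I(\Id+\Psi\Phi)$ by \eqref{eq:I}. We claim that $\phi_jI_{j-1}=I\Phi$ for $1\le j\le k$. For $j=1$ this is part of \eqref{eq:I}. For $j\ge2$ it holds because $\phi_jI=0$ and $[\phi_j,\psi_1+\dots+\psi_{j-1}]=\Id$. Hence
\begin{equation}\label{eq:telescope}
f_jI_{j-1}=I_{j-1}+\psi_jI\Phi=I_j\qquad(1\le j\le k).
\end{equation}

Next, $\phi_mf_1I=0$ for all $m\ne2$. For $m=1$ this is because $f_1=\phi_1\psi_1$ and $\phi_1^2=0$. For $m\neq1,2$ it is because $f_1I=I+\psi_1I\Phi$, while $\phi_m$ commutes with $\psi_1$ and kills $I$. By \eqref{eq:t}, the grading-preserving map $t^{-1}f_1I$ is therefore killed by $\phi_m$ for all $m\ne1$. So $(*)$ provides a grading-preserving $\ep\colon C\to C$ with
\[
f_1I=tI\ep.
\]
Now $I_j=t^jI\ep^j$ for $0\le j\le k$, by induction. Indeed, $f_{j+1}t^j=t^jf_1$ by \eqref{eq:t}, so \eqref{eq:telescope} gives
\[
I_{j+1}=f_{j+1}t^jI\ep^j=t^jf_1I\ep^j=t^{j+1}I\ep^{j+1}.
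\]
For $j=k$ this reads $I(\Id+\Psi\Phi)=t^kI\ep^k=I\si_*\ep^k$, and we may cancel $I$ by $(*)$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\HH$ is minimal, and keep the notation above. Let $G$ be the group of grading-preserving $R$-linear self-homotopy equivalences of $C$, modulo homotopy. The module $C$ is finitely generated over $\F_2[U_1,\dots,U_l]$ and each variable has Maslov degree $-2$, so $C$ has finitely many elements in each Maslov grading. A grading-preserving endomorphism thus has finitely many possible values on each generator, and $G$ is finite.

The only $z$-marking on $L_i$ has $a(z)=b(z)=p_i$. So, up to homotopy, Lemma~\ref{lem:relations} gives $\Phi\Psi=\Psi\Phi$ and $\Phi^2=0$, whence $(\Id+\Psi\Phi)^2=\Id$. Apply Theorem~\ref{thm:power} with $k=2|G|$. Since $\ep^k=\si_*^{-1}(\Id+\Psi\Phi)$ is invertible, $\ep$ lies in $G$. By Lagrange's theorem $\ep^k=\Id$, and therefore
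\[
\si_*=\Id+\Psi\Phi.
\]

It remains to pass to other diagrams. The following $R$-linear homotopy equivalences commute with $\si_*$, $\Phi_i$ and $\Psi_i$ up to $R$-linear homotopy, and so carry the formula from one diagram to another:
\begin{itemize}
\item the stabilization maps $S$, by Lemmas \ref{lem:stab} and \ref{lem:commute};
\item the maps $h_\#$, for diffeomorphisms $h$ of $(S^3,L,p)$ supported in the neighborhood of $L$ where $\si$ is the identity, since such an $h$ commutes with $\si$;
\item the maps $F_{\HH,\HH'}$, by naturality and Lemma~\ref{lem:relations}(4).
\end{itemize}
Every diagram is reached from a minimal one by these three operations: stabilize until each component has the right number of markings, slide the markings into position by some $h$, and then apply $F$. So the formula holds on every diagram, and this is the assertion of the theorem.
\end{proof}

\end{document}
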